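\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[square]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\alloc}{\mathcal{A}}

\title{One Dollar Each for Goods and Chores: \\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of indivisible goods and chores among $n$ agents with additive utilities, where every agent values every item in $[-1,1]$.
Lu, Mackenzie, and Suzuki recently proved that envy can always be eliminated by paying each agent at most one dollar, and that a suitable allocation and payments can be found in polynomial time.
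We give a short, self-contained proof of their theorem, including the running time.
A single procedure replaces their three constructions: after an elementary merging step, it hands out at most one chore and one good per agent per round, maximizing welfare in each round.
The subsidy bound follows from one exchange inequality, summed over the rounds.
\end{abstract}

\section{Introduction}

People who share an estate, a household, or a workplace have to divide both benefits and burdens, and they often disagree about which is which.
A division is \emph{envy-free}~\citep{Foley67} if nobody would rather have someone else's share.
This may be unattainable when the items are indivisible, and a long-standing remedy is to add money~\citep{Svensson83,Maskin87}.

\citet{HalpernSh19} asked how large an outside \emph{subsidy} must be when utilities are additive and no item is worth more than one dollar.
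For goods, \citet{BrustleDiNa20} showed that one dollar per agent is enough, using a very simple algorithm: allocate a maximum-weight matching between agents and goods, and repeat.
\citet{LuMaSu26} extended the guarantee to \emph{mixed} instances, in which each agent may value each item positively or negatively.
Their proof, the only earlier one that we know of, is far more elaborate.
It bundles the items in two phases and then uses one of three constructions, depending on how many goods and chores remain.
This leads to the following question:
\begin{quote}
\itshape
Can the one-dollar guarantee for mixed instances be obtained, as it is for goods, from a single round-by-round welfare maximization?
\end{quote}

\subsection{Our Results}

We show that it can, and thereby give a new proof of the following theorem.

\begin{theorem}[\citealp{LuMaSu26}]
\label{thm:main}
Let $N=\{1,\dots,n\}$ be a set of agents with additive utilities $u_i\colon M\to[-1,1]$ over a finite set~$M$ of items.
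There are a partition $(A_1,\dots,A_n)$ of~$M$ and payments $p_1,\dots,p_n\in[0,1]$ such that
\begin{equation}
\label{eq:EF}
u_i(A_i)+p_i\;\ge\;u_i(A_j)+p_j\qquad\text{for all } i,j\in N.
\end{equation}
The partition and the payments can be computed in polynomial time.
\end{theorem}

Subtracting $\min_i p_i$ from every payment preserves~\eqref{eq:EF}, so a total of $n-1$ dollars is enough.
Neither bound can be improved: if there is one item and everyone values it at~$1$, then each of the $n-1$ agents who do not receive it must be paid at least~$1$.

The existence proof (Sections~\ref{sec:prelim} and~\ref{sec:main}) relies on no outside result.
The running time (Section~\ref{sec:polytime}) relies only on textbook algorithms for shortest paths, matchings, and flows.

\subsection{Technical Challenges and Overview}

Following \citet{HalpernSh19}, we look for an allocation whose envy graph has no positive cycle and no path of weight above one.
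Iterated matching achieves this for goods alone and for chores alone, but two independent runs may cost a dollar each.
For example, if two agents both value a good at~$0.9$ and a chore at~$-1$, then separating the two items requires a subsidy of~$1.9$.

We therefore allocate goods and chores in the same rounds.
First, we merge a good with a chore whenever some agent values the pair positively.
Then, in each \emph{early} round, every agent takes either a worthless dummy or one chore together with at most one good.
Once the chores and dummies are gone, \emph{late} rounds distribute the remaining goods, at most one per agent at a time.
Every round maximizes welfare.

Consider an envy path, and let $a_t$ be the utility that its last agent obtains in round~$t$.
She could have taken her share of round $t+1$ one round sooner, and this limits the envy that round~$t$ adds to the path to $a_t-a_{t+1}$.
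The only exception is the last early round, where she cannot take a good without also taking a chore.
That costs her at most one dollar, and it happens once.
The bounds add up to $a_1+1$, and the merging step ensures that $a_1\le 0$.

\paragraph{Relation to the Earlier Proof}
Several of our ingredients are borrowed.
Iterated matching is due to \citet{BrustleDiNa20}, and was adapted to chores by \citet{WuZhZh23}.
Merging goods with chores comes from \citet{AzizLuMa26}, and our version is, up to the treatment of zeros, the first bundling phase of \citet{LuMaSu26}.
Shifting items along a path and telescoping is how \citet[Propositions~3.1 and~3.2]{LuMaSu26} analyze instances with only goods or only chores.
Our flow network is a pared-down form of theirs.

What is new is the rule for the rounds, which lets goods accompany chores but never requires it, and the observation that the telescoping then passes from the early rounds to the late ones at a cost of one dollar.
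This makes most of the earlier proof unnecessary.
We need no second bundling phase to make interest sets disjoint, and no split into instances with no, few, or many chores.
The agent-by-agent induction with equality graphs and payment reductions disappears, as do the optimal pairing, its reassignment lemma, and the thresholded utilities.

\subsection{Additional Related Work}

\paragraph{Beyond Additive Utilities}
For monotone valuations with marginal values at most one, \citet{BrustleDiNa20} and \citet{KawaseMaSu25} proved bounds on the total subsidy that are quadratic in~$n$.
\citet{DupreSu26} obtained $O(n^{3/2}\sqrt{\log n})$ whenever all bundle values are non-negative or all are non-positive.

\paragraph{Other Guarantees for Mixed Instances}
\citet{AzizLuMa26} showed that some allocation is envy-free up to one item and can also be made envy-free by subsidies.
The survey of \citet{LiuLuSu24} covers earlier work on mixed instances and on subsidies.

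\section{Preliminaries}
\label{sec:prelim}

Write $m=|M|$ and $u_i(S)=\sum_{e\in S}u_i(e)$.
In statements about running time, the input utilities are rationals written in binary.
An \emph{allocation} $\alloc=(A_1,\dots,A_n)$ is a partition of the items into $n$ bundles, some of which may be empty.
From now on, an item is a \emph{good} if at least one agent values it strictly positively, and a \emph{chore} otherwise.
Thus a good may have negative utility for some agents, whereas a chore has non-positive utility for all of them.

The \emph{envy graph} of~$\alloc$ is the complete directed graph on~$N$ in which the arc $(i,j)$ has weight
\[
w(i,j)\coloneqq u_i(A_j)-u_i(A_i).
\]
Paths and cycles are directed and simple, and their weight is the sum of their arc weights.
A single vertex counts as a path of weight~$0$.
We include the proof of the following standard fact.

\begin{lemma}[\citealp{HalpernSh19}]
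\label{lem:payments}
If every cycle in the envy graph of~$\alloc$ has weight at most~$0$ and every path has weight at most~$1$, then payments $p_1,\dots,p_n\in[0,1]$ satisfying~\eqref{eq:EF} exist and can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $p_i\in[0,1]$ be the largest weight of a path starting at~$i$.
For $j\ne i$, the arc $(i,j)$ followed by a heaviest path from~$j$ is a walk of weight $w(i,j)+p_j$.
If this walk revisits~$i$, deleting its initial cycle leaves a path from~$i$ that is at least as heavy.
Hence $p_i\ge w(i,j)+p_j$, which is~\eqref{eq:EF}.
As no cycle is positive, the Bellman--Ford algorithm finds heaviest paths in polynomial time.
\end{proof}

\section{Proof of the Main Result}
\label{sec:main}

We now construct an allocation to which Lemma~\ref{lem:payments} applies.
The implementation of the rounds is left to Section~\ref{sec:polytime}.

\subsection{Initial Bundling of Items}

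To \emph{merge} two items is to replace them by one item whose utility, for each agent, is the sum of the two utilities.
An allocation of the merged items yields an allocation of the original items with the same envy graph, so we are free to merge.

\begin{lemma}
\label{lem:bundling}
At most $m$ merges, which can be found in polynomial time, produce an instance in which every agent~$i$, good~$g$, and chore~$c$ satisfy
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=4em,itemsep=0pt]
\item\label{P:good} $u_i(g)\le 1$;
\item\label{P:chore} $-1\le u_i(c)\le 0$;
\item\label{P:pair} $u_i(g)+u_i(c)\le 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Properties~\ref{P:good} and~\ref{P:chore} hold initially.
While some $i$, $g$, and $c$ violate~\ref{P:pair}, merge $g$ and~$c$.
The new item is a good because $i$ values it positively, and every agent~$j$ values it at $u_j(g)+u_j(c)\le u_j(g)\le 1$.
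So each merge preserves~\ref{P:good} and~\ref{P:chore} and reduces the number of chores by one.
\end{proof}

A merged good may be worth less than~$-1$ to some agents; we never use a lower bound on the utility of a good.

\subsection{Allocating in Rounds}

Let $Z$ be the set of chores after bundling, and let $s\coloneqq\lfloor |Z|/n\rfloor+1$.
Add $sn-|Z|$ \emph{dummies}: items that everyone values at~$0$ and that count as neither goods nor chores.
The chores and dummies together number exactly~$sn$.
Rounds $1,\dots,s$ are \emph{early}, and all subsequent rounds are \emph{late}.
In particular, round~$1$ is early even if there are no chores.

\begin{definition}[Packets]
In an early round, a \emph{packet} is a set consisting of one dummy, of one chore, or of one chore and one good.
In a late round, a \emph{packet} is empty or consists of one good.
An \emph{assignment} for round~$t$ gives every agent one packet of that round, such that the $n$ packets are pairwise disjoint and contain no item allocated before round~$t$.
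Its \emph{welfare} is the sum of the agents' utilities for their own packets.
\end{definition}

\begin{algorithm}[ht]
\caption{Iterated Maximum-Welfare Assignment}
\label{alg:main}
\DontPrintSemicolon
Bundle the items as in Lemma~\ref{lem:bundling} and add the dummies.\;
\For{$t=1,2,\dots$, as long as some item is unallocated}{
	Choose any maximum-welfare assignment $(B_1^t,\dots,B_n^t)$ for round~$t$.\;
	Allocate $B_i^t$ to each agent~$i$.\;
}
\Return{the bundles $A_i=\bigcup_t B_i^t$, with the dummies removed}\;
\end{algorithm}

Algorithm~\ref{alg:main} is well defined.
Each early round uses exactly $n$ of the $sn$ chores and dummies, so every early round has an assignment, and only goods remain after round~$s$.
While a good remains, the maximum welfare of a late round is positive, so that round allocates at least one good.
The algorithm therefore allocates every item in $T$ rounds, where $s\le T\le s+m$.
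Set $B_i^{T+1}\coloneqq\emptyset$ for all~$i$; this is a late packet.

\subsection{Bounding the Envy Paths}

\begin{proposition}
\label{prop:paths}
In the envy graph of the allocation returned by Algorithm~\ref{alg:main}, every cycle has weight at most~$0$ and every path has weight at most~$1$.
\end{proposition}

\begin{proof}
By additivity, the weight of a path or cycle~$P$ is $\sum_{t=1}^T w_t(P)$, where
\[
w_t(P)\coloneqq\sum_{(i,j)\in P}\bigl(u_i(B_j^t)-u_i(B_i^t)\bigr).
\]
If $P$ is a cycle, giving each of its agents the round-$t$ packet of her successor produces another assignment for round~$t$ and changes the welfare by $w_t(P)$.
By optimality, $w_t(P)\le 0$ for every~$t$.

Now let $P$ be a path, and rename the agents so that $P=(1,2,\dots,k)$.
Put $a_t\coloneqq u_k(B_k^t)$.
Then $a_{T+1}=0$, and since round~$1$ is early, $a_1\le 0$ by~\ref{P:chore} and~\ref{P:pair}.

Fix $t\le T$, and let $S\subseteq B_1^t\cup B_k^{t+1}$ be a packet of round~$t$.
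Modify that round by giving $B_{i+1}^t$ to each agent $i<k$ and giving $S$ to agent~$k$.
The items of~$S$ were unallocated before round~$t$ and lie in none of $B_2^t,\dots,B_n^t$, so the result is again an assignment for round~$t$.
The welfare changes by $w_t(P)+u_k(S)-a_t$, and optimality gives
\begin{equation}
\label{eq:exchange}
w_t(P)\;\le\;a_t-u_k(S).
\end{equation}

For $t\ne s$, rounds $t$ and $t+1$ are both early or both late.
We may therefore take $S=B_k^{t+1}$, for which $u_k(S)=a_{t+1}$.

For $t=s$, the set $B_k^{s+1}$ is empty or consists of one good, and we can achieve $u_k(S)\ge a_{s+1}-1$:
\begin{itemize}[itemsep=0pt]
\item If $B_1^s$ contains a chore~$c$, take $S=\{c\}\cup B_k^{s+1}$.
Then $u_k(S)=u_k(c)+a_{s+1}\ge a_{s+1}-1$ by~\ref{P:chore}.
\item Otherwise $B_1^s$ consists of a dummy, and we take $S=B_1^s$.
Then $u_k(S)=0\ge a_{s+1}-1$ by~\ref{P:good}.
\end{itemize}
Summing~\eqref{eq:exchange} over the rounds with these choices of~$S$, we obtain
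\[
\sum_{t=1}^T w_t(P)\;\le\;1+\sum_{t=1}^T(a_t-a_{t+1})\;=\;1+a_1\;\le\;1.\qedhere
\]
\end{proof}

Proposition~\ref{prop:paths} and Lemma~\ref{lem:payments} prove the existence part of Theorem~\ref{thm:main}.

\section{Polynomial-Time Computation}
\label{sec:polytime}

Lemmas~\ref{lem:payments} and~\ref{lem:bundling} account for the payments and the bundling, and there are at most $s+m\le 2m+1$ rounds.
The utilities of merged items are sums of at most $m$ input numbers, so they have polynomial bit length.
The next lemma therefore completes the proof of Theorem~\ref{thm:main}.

We use the following form of minimum-cost flow~\citep{AhujaMaOr93}: given an acyclic network with integer capacities and rational arc profits, and an integer $f\ge 0$, one can in polynomial time find a maximum-profit integral flow of value~$f$ or determine that no flow of that value exists.

\begin{lemma}
In every round, a maximum-welfare assignment can be found in polynomial time.
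\end{lemma}

\begin{proof}
In a late round, this is a maximum-weight matching between the agents and the unallocated goods.

For an early round, build a network with a source, a sink, a node for each unallocated chore~$c$, a node for each unallocated good~$g$, and two nodes $i^-,i^+$ for each agent~$i$.
For all such $c$, $i$, and~$g$, include the arcs
\[
\text{source}\longrightarrow c\xrightarrow{\;u_i(c)\;}i^-\longrightarrow i^+\xrightarrow{\;u_i(g)\;}g\longrightarrow\text{sink}
\qquad\text{and}\qquad
i^+\longrightarrow\text{sink}.
\]
Each arc is included once and has capacity~$1$.
Its profit is its label, or $0$ if it has none.

An integral flow of value~$f$ consists of $f$ source--sink paths that share no chore, agent, or good.
Such flows correspond exactly to the ways of giving disjoint packets of the form $\{c\}$ or $\{c,g\}$ to $f$ distinct agents, and the profit equals the total utility of these agents.
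The other $n-f$ agents must take dummies, which add nothing to the welfare.
If $d$ dummies are unallocated, this is possible exactly when $n-f\le d$.
So we solve the flow problem for each $f\in\{0,\dots,n\}$ with $f\ge n-d$ and keep the most profitable flow found.
\end{proof}

\section{Discussion}

Iterated welfare maximization gives the optimal subsidy bound for mixed instances, provided that a good is allowed to accompany a chore.
The algorithm never refers to the scale of the utilities.
The analysis uses it only in round~$s$, and only for the last agent of the path.
The same proof thus shows that every envy path ending at agent~$k$ has weight at most $\max_{e\in M}|u_k(e)|$, however large the other agents' utilities are.

For goods, the allocation of \citet{BrustleDiNa20} is also envy-free up to one item.
Theorem~\ref{thm:main} makes no such claim, and our argument does not supply one.
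It would be interesting to know whether some variant of Algorithm~\ref{alg:main} achieves both guarantees on mixed instances.

\end{document}
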